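\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ii}{\mathrm i}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
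\DeclareMathOperator{\sign}{sign}

\title{\bf Almost-periodic response solutions for a quasi-linear\\
Airy equation by a single Newton iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corsi, Montalto and Procesi proved that a quasi-linear Hamiltonian Airy equation
with a small, analytic, almost-periodic forcing has analytic almost-periodic
solutions for a set of frequencies of positive measure. We give a short
self-contained proof of their theorem. It consists of one Newton iteration, in
which the linearized operator is diagonalized only approximately.
Pseudo-differential calculus is replaced by a triangle inequality for the weight
$(1+|j^3-k^3|)^{1/2}$.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A response solution of a forced equation is a solution with the same frequencies
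as the forcing. This paper concerns the case in which there are infinitely many
frequencies and the nonlinearity has the same order as the linear part.

These two difficulties were first treated separately. Almost-periodic solutions
of semilinear PDEs go back to Bourgain \cite{B96,B05} and P\"oschel \cite{Po}.
Quasi-periodic response solutions of quasi-linear Airy equations were constructed
by Baldi, Berti and Montalto \cite{BBM}, and a scheme for the analytic category
was given in \cite{CFP}. Corsi, Montalto and Procesi \cite{CMP} then overcame both
difficulties together, using the linear theory of \cite{MP}. More recently, Wu and
Yuan \cite{WY1,WY2} obtained almost-periodic solutions of autonomous equations
with one derivative in the nonlinearity. Our purpose is to give a simpler proof
of the main theorem of \cite{CMP}, of which we know no proof other than the
original one.

The equation is
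\begin{equation}\label{airy}
\del_t u+\del_x^3u+Q(u)+f_0(\om t,x)=0,\qquad x\in\T:=\R/2\pi\Z,
\end{equation}
where, for given real numbers $\mathtt c_0,\dots,\mathtt c_3$,
\[
Q(u)=\del_x^2\big[(\del_pG)(u,u_x)\big]-\del_x\big[(\del_uG)(u,u_x)\big],\qquad
G(u,p)=\mathtt c_3p^3+\mathtt c_2up^2+\mathtt c_1u^2p+\mathtt c_0u^3 .
\]
The frequency $\om$ ranges over $[1,2]^\N$, where $\N=\{1,2,\dots\}$. This cube
carries the product topology and the product Lebesgue measure $\PP$. Fix $\eta>0$.
Let $\Z^\infty_*$ be the set of finitely supported integer sequences, and put
$|\ell|:=\sum_i i^\eta|\ell_i|$ for $\ell\in\Z^\infty_*$.

\begin{defi}\label{def:ap}
A real function with zero $x$-average is \emph{almost-periodic with frequency
$\om$ and analytic in the strip $s$} if it has the form $u(\om t,x)$, where
\begin{equation}\label{fourier}
u(\f,x)=\sum_{\ell\in\Z^\infty_*,\ j\in\Z}u_j(\ell)e^{\ii(\ell\cdot\f+jx)},\qquad
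|u|_s:=\sum_{\ell,j}e^{s(|\ell|+|j|)}|u_j(\ell)|<\infty .
\end{equation}
\end{defi}

The Diophantine sets used in \cite{CMP} are
\begin{equation}\label{dioph}
\mathtt D_\gamma:=\big\{\om\in[1,2]^\N:\ |\om\cdot\ell|>\gamma\,\theta(\ell)\ \
\forall\ell\ne0\big\},\qquad \theta(\ell):=\prod_{i}(1+i^2\ell_i^2)^{-1}.
\end{equation}

\begin{thm}[Main Theorem]\label{main}
Let $0<\bar s<S$. There is $\e_*>0$, depending only on $S-\bar s$, $\eta$ and $G$,
with the following property. Let $f_0(\f,x)$ be real, with zero $x$-average, and
let $|f_0|_S\le\e$ with $0<\e\le\e_*$. Then there is a compact nowhere dense set
$\cO_\infty\subset[1,2]^\N$ of vectors with rationally independent components,
such that
\[
\PP(\cO_\infty)\ge1-2\e^{1/32},\qquad
\PP(\cO_\infty\cap\mathtt D_{\bar\gamma})>0\quad\text{for all }\bar\gamma\in(0,1),
\]
and for every $\om\in\cO_\infty$ equation \eqref{airy} has a solution that is
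almost-periodic with frequency $\om$ and analytic in the strip $\bar s$.
\end{thm}

The theorem of \cite{CMP} is obtained by taking
$\cO_\infty\cap\mathtt D_{\bar\gamma}$ as the Cantor-like set.

\begin{rmk}
The proof applies to any polynomial $G$ in $(u,p)$ without terms of degree less
than three, whose coefficients are real functions of $(\f,x)$ with finite norm
$|\cdot|_S$. One lets $h^{\rm cub}$ in \eqref{density} contain the degrees
$3,\dots,\deg G$. Then $\e_*$ depends on $G$ through its degree and these norms.
\end{rmk}

The proof in \cite{CMP} is a Newton scheme with further iterations inside each
step. A change of the variables $(\f,x)$ first makes the leading coefficient of
the linearized operator constant. A pseudo-differential conjugation then does the
same for the term of order one. The remainder, split into pieces with different
widths of analyticity, is removed by a finite reducibility scheme followed by the
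infinite one of \cite{MP}. Finally, the reducibility schemes of consecutive Newton
steps are compared, in order to control the eigenvalues and the excluded
frequencies.

We keep only the first of these operations. The change of variables is that of
\cite{BBM}, and the idea of applying it to the whole nonlinear equation at each
step is that of \cite{CFP,CMP}. The others become unnecessary for three reasons.

\begin{enumerate}
\item After the change of variables, the variable part of the linearized operator
$L$ has order one and zero diagonal. Its matrix entries therefore grow at most
like the square root of the gaps $|j^3-k^3|$, and the homological equation gains a
full gap. Matrices that lose half a gap form a bimodule over the algebra of
matrices that gain half a gap (Lemma \ref{matrices}). Hence the term of order one
can be handled like a bounded perturbation.

\item We treat an approximate diagonalization $LM=MD+E$ as part of the unknown, and
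correct it once per Newton step. The matrix $M$ is never applied to the nonlinear
equation, which remains a differential equation. There is no inner iteration, so
there are no schemes to compare.

\item At each step we impose one new non-resonance condition, whose constant is a
small power of the current error. The excluded measures are then summable, with no
need to relate the conditions of different steps.
\end{enumerate}

These devices have precedents. Pairs of matrix classes, one for perturbations and
one for solutions of the homological equation, are used by Gr\'ebert and Thomann
\cite{GT} and, for unbounded perturbations, by Liang and Wang \cite{LW}. One
reducibility step per Newton step is the rule in classical KAM theory; see Jorba
and Sim\'o \cite{JS} for response solutions of ODEs. The reducing matrix is a
separate unknown in the parametrization method of Luque and Villanueva \cite{LV}.
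Non-resonance constants that shrink with the error are standard, see for instance
\cite{EK}. What we add is the observation that, with the half-gap weight, these
devices give a closed scheme for the quasi-linear problem. A different way of
avoiding nested iterations, by paradifferential calculus, was found by Alazard and
Shao \cite{AS} for quasi-periodic Sobolev solutions of hyperbolic systems.

Section \ref{sec:setting} introduces the norms. In Section \ref{sec:scheme} we
state the iterative step and deduce Theorem \ref{main}. The step is proved in
Section \ref{sec:step}, and two elementary lemmata are in Appendix \ref{sec:app}.
No result of the papers cited above is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Functional setting}\label{sec:setting}

Throughout, $\s\in(0,1]$ denotes a loss of analyticity, and
\[
A\lesssim B\quad\text{means}\quad A\le C\s^{-C}B,\ \text{ with $C$ depending only
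on $\eta$ and $G$.}
\]

\paragraph{Parameter dependence.}
Let $\cO\subseteq[1,2]^\N$ be compact. A \emph{scalar} is a continuous function
$z:\cO\to\C$ with $|z|^\cO:=\sup|z|+\Lip z<\infty$, where the Lipschitz constant
refers to the $\ell^\infty$ distance. Scalars form a Banach algebra, and
$|\om\cdot\ell|^\cO\le3|\ell|$. From now on all Fourier coefficients and matrix
entries are scalars. We omit $\cO$ from the norms below, which do not increase
when $\cO$ shrinks.

\paragraph{Functions.}
For $s\ge0$ let $\cH_s$ be the space of series \eqref{fourier}, with
$|u_j(\ell)|^\cO$ in place of $|u_j(\ell)|$ in the norm. It is a Banach algebra.
For fixed $\om$ its elements are continuous functions on $\T^\N\times\T$, and these
functions determine the coefficients. We write $\avg u_x$ for the $x$-average,
$\avg u:=u_0(0)$ for the full average, and $\cH^0_s:=\{u\in\cH_s:\avg u_x=0\}$.
The operator $\del_\om:=\om\cdot\del_\f$ is the derivative along
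$t\mapsto\f+\om t$. Since $ne^{-\s n}\le\s^{-1}$, we have the Cauchy estimate
$|\del_xu|_{s-\s}+|\del_\om u|_{s-\s}\lesssim|u|_s$.

\paragraph{Linear operators.}
A \emph{matrix} is a family of scalars $A_{jk}(\ell)$, with
$j,k\in\Z\setminus\{0\}$ and $\ell\in\Z^\infty_*$. It acts on functions with zero
$x$-average by $(Au)_j(\ell)=\sum_{k,\ell'}A_{jk}(\ell-\ell')u_k(\ell')$. It is
\emph{real} if $\overline{A_{jk}(\ell)}=A_{-j,-k}(-\ell)$. We write $\diag(z_j)$
for the matrix whose only nonzero entries are $A_{jj}(0)=z_j$. Define
\[
W_{jk}:=\big(1+|j^3-k^3|\big)^{1/2},\qquad
\|A\|^\pm_s:=\sup_k\sum_{\ell,j}e^{s(|\ell|+|j-k|)}\,W_{jk}^{\pm1}\,|A_{jk}(\ell)|^\cO .
\]
Clearly $\|A\|_s^-\le\|A\|_s^+$. For integers $j\ne k$, the factorization
$j^3-k^3=(j-k)(j^2+jk+k^2)$ gives
\begin{equation}\label{gap}
|j^3-k^3|\ge\max\big\{|j-k|,\ \tfrac34j^2,\ \tfrac34k^2\big\}.
\end{equation}

\begin{lemma}\label{matrices}
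Let $A,B$ be matrices and let $u,b\in\cH_s^0$.
\begin{enumerate}
\item[(i)] $\|AB\|_s^+\le\|A\|_s^+\|B\|_s^+$, and
$\|AB\|_s^-,\ \|BA\|_s^-\le\|A\|_s^+\|B\|_s^-$.
\item[(ii)] $|Au|_s\le\|A\|^+_s|u|_s$, and
$|Au|_{s-\s}\lesssim\|A\|_s^-|u|_s$ if $\s\le s$.
\item[(iii)] $\|[\del_x,A]\|_s^-,\ \|[\del_x^3,A]\|_s^-\le\|A\|_s^+$.
\item[(iv)] The operator $V_b:u\mapsto\del_x(bu)$ satisfies $\|V_b\|_s^-\le2|b|_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The weight is symmetric, and $W_{jk}\le W_{jm}W_{mk}$ by the triangle
inequality. Permuting the indices gives $W_{jk}^{-1}\le W_{jm}W_{mk}^{-1}$ and
$W_{jk}^{-1}\le W_{jm}^{-1}W_{mk}$. Insert these three inequalities in the formula
for the entries of a product.

(ii) Use $|j|\le n:=|j-k|+|k|$ and $1\le W_{jk}\le2n^{3/2}\lesssim e^{\s n}$.

(iii) The commutators multiply $A_{jk}(\ell)$ by $\ii(j-k)$ and by $-\ii(j^3-k^3)$.
Both factors have modulus at most $W_{jk}^2$.

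(iv) The entries of $V_b$ are $\ii j\,b_{j-k}(\ell)$. They vanish for $j=k$, and
$|j|\le2W_{jk}$ for $j\neq k$ by \eqref{gap}.
\end{proof}

Derivatives and matrices of finite norm map $\bigcup_{s>0}\cH^0_s$ into itself.
Identities between operators are meant on this space.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The iterative scheme}\label{sec:scheme}

A \emph{density} is a polynomial
\begin{equation}\label{density}
h(u,p)=\tfrac12a\,p^2+c\,up-\tfrac12d\,u^2+h^{\rm cub}(u,p),
\end{equation}
with $h^{\rm cub}$ homogeneous of degree three, whose coefficients are real
functions of $(\f,x)$. Let $|h|_s$ be the sum of the norms of the coefficients of
its seven monomials. To a density $h$ and a function $f$ we associate
\begin{equation}\label{F}
F(u):=f+\del_\om u-\del_x\nabla h(u),\qquad
\nabla h(u):=(\del_uh)(u,u_x)-\del_x\big[(\del_ph)(u,u_x)\big].
\end{equation}
Thus $\nabla h$ is the $L^2(\T)$ gradient of $\int_\T h(u,u_x)\,dx$. Let $F_0$
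correspond to $f_0$ and $h_0:=\frac12p^2+G$. If $F_0(u)=0$, then $u(\om t,x)$
solves \eqref{airy}.

We call $h$ \emph{normal} if $\lambda:=a$ and $\nu:=\avg d_x$ are scalars, that is,
if they do not depend on $(\f,x)$. In this case
$F(u)=f+Lu-\del_x\nabla h^{\rm cub}(u)$, where
\begin{equation}\label{L}
L=\del_\om+\lambda\del_x^3+\nu\del_x+V_b,\qquad b:=c_x+d-\nu,\qquad\avg b_x=0 .
\end{equation}

\begin{defi}
A \emph{state} $X=(f,h,M,Z)$ on $\cO$ consists of a real function $f$ with zero
$x$-average, a normal density $h$, and real matrices $M$ and $Z=\diag(z_j)$. It
determines $F$ and $L$ by \eqref{F} and \eqref{L}, and also
\[
D:=\del_\om+\lambda\del_x^3+\nu\del_x+Z,\qquad E:=LM-MD .
\]
We put $\dist_s(X,X'):=|h-h'|_s+\|M-M'\|_s^++\|Z-Z'\|_s^+$. The initial state is
$X_0:=(f_0,h_0,\Id,0)$, and it has $E_0=0$.
\end{defi}

Note that $E$ is a matrix, because $[\del_\om,M]$ has entries
$\ii(\om\cdot\ell)M_{jk}(\ell)$. The two errors to be reduced are $f$ and $E$.

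\begin{prop}\label{step}
There is $C_*=C_*(\eta,G)$ with the following property. Let $0<\s\le1$,
$s_+:=s-8\s>0$ and $K\ge\exp(C_*\s^{-1/\eta})$. Let $X$ be a state on $\cO$ with
\begin{equation}\label{hyp}
\dist_s(X,X_0)\le\tfrac1{12},\qquad|f|_s\le K^{-16},\qquad\|E\|_s^-\le K^{-8}.
\end{equation}
Then there are a compact set $\cO_+\subseteq\cO$ and a state $X_+$ on $\cO_+$ such
that:
\begin{enumerate}
\item $\PP(\cO\setminus\cO_+)\le K^{-1/2}$, and $\om\cdot\ell\ne0$ for all
$\om\in\cO_+$ and $\ell\ne0$.
\item $\dist_{s_+}(X_+,X)\le K^{-1}$, $\ |f_+|_{s_+}\le K^{-20}$ and
$\|E_+\|^-_{s_+}\le K^{-10}$.
\item On $\cO_+$ there are a real $w\in\cH^0_{s_+}$ with $|w|_{s_+}\le K^{-1}$, a
function $\rho(\f)$, and a linear map $T$ preserving reality and zero $x$-average,
such that for $0<t\le s_+$ and $v\in\cH_{t+\s}$
\begin{equation}\label{conj}
F(w+Tv)=\rho\,TF_+(v),\qquad |Tv|_t,\ |\rho\,Tv|_t\le2|v|_{t+\s}.
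\end{equation}
\end{enumerate}
\end{prop}

\begin{rmk}
Up to small divisors, the new errors are $f_+=O(Ef+f^2)$ and $E_+=O(E^2+f)$. This
is why $f$ is given the size of $E^2$ in \eqref{hyp}. Item 2 reproduces the bounds
on $f$ and $E$ with $K^{5/4}$ in place of $K$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\ge0$ set
\[
\s_n:=\frac{\min\{1,S-\bar s\}}{18(n+1)^2},\qquad
s_n:=S-8\sum_{k<n}\s_k,\qquad t_n:=\bar s+\sum_{k<n}\s_k,\qquad
K_n:=\e^{-\frac1{16}(5/4)^n}.
\]
Since $9\sum\s_k\le S-\bar s$, we have $\bar s\le t_n\le s_m$ for all $n,m$. The
sequence $\log K_n$ grows geometrically, while $\s_n^{-1/\eta}$ grows
polynomially. So for $\e_*=\e_*(S-\bar s,\eta,G)$ small we have
$K_n\ge\exp(C_*\s_n^{-1/\eta})$ for all $n$, and $K_0\ge256$. In particular
$K_n\ge4^nK_0$ and $\sum K_n^{-1}\le\frac1{12}$.

Starting from $X_0$ on $\cO_0:=[1,2]^\N$, we can therefore apply Proposition
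\ref{step} indefinitely, with $(s,\s,K)=(s_n,\s_n,K_n)$. We obtain sets $\cO_n$,
states $X_n$ satisfying \eqref{hyp}, and $w_n,\rho_n,T_n$. The set
$\cO_\infty:=\bigcap\cO_n$ is compact. It omits the dense set of rationally
dependent vectors, so it is nowhere dense. Its complement has measure at most
$\sum K_n^{-1/2}\le2\e^{1/32}$. We have
$\mathtt D_1\subseteq\mathtt D_{\bar\gamma}$, and $\PP(\mathtt D_1)>0$ by Lemma
\ref{positive}. Hence $\PP(\cO_\infty\cap\mathtt D_{\bar\gamma})>0$ as soon as
$2\e_*^{1/32}<\PP(\mathtt D_1)$.

On $\cO_\infty$ put $u_n:=\sum_{k<n}T_0\cdots T_{k-1}w_k$. By \eqref{conj},
\[
|T_0\cdots T_{k-1}w_k|_{\bar s}\le2^k|w_k|_{t_k}\le2^kK_k^{-1},
\]
so $u_n$ converges in $\cH^0_{\bar s}$ to a real function $u$. Again by
\eqref{conj},
\[
|F_0(u_n)|_{\bar s}=|(\rho_0T_0)\cdots(\rho_{n-1}T_{n-1})f_n|_{\bar s}
\le2^n|f_n|_{t_n}\le2^nK_n^{-16}\longrightarrow0 .
\]
Since $F_0:\cH_{\bar s}\to\cH_{\bar s/2}$ is continuous, $F_0(u)=0$.
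\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{step}}\label{sec:step}

The symbol $\lesssim$ is used finitely many times below, with constants that do
not depend on $C_*$. We take $C_*$ so large that $K$ exceeds $12/\s$ and all the
corresponding factors $C\s^{-C}$. Thus
\begin{equation}\label{absorb}
\text{each bound }A\lesssim K^{-m}\text{ below implies }A\le K^{1-m}.
\end{equation}
By \eqref{hyp}, Lemma \ref{matrices}(i) and a Neumann series,
\begin{equation}\label{basic}
|h|_s\lesssim1,\qquad\|M^{\pm1}\|_s^+\le2,\qquad
|\lambda-1|^\cO+|\nu|^\cO+2\sup_j|z_j|^\cO\le\tfrac16 .
\end{equation}

\subsection{The small divisors}

Put $\mu_j:=-\ii\lambda j^3+\ii\nu j+z_j$ for $j\ne0$, and $\mu_0:=0$. For
$\ell\in\Z^\infty_*$ and $j,k\in\Z$ with $(\ell,j-k)\ne(0,0)$ define
\[
\Delta_{\ell jk}:=\ii\,\om\cdot\ell+\mu_j-\mu_k .
\]
The divisors of $\del_\om$ are the $\Delta_{\ell00}$, those of $D$ are the
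$\Delta_{\ell j0}$, and those of $[D,\cdot\,]$ are the $\Delta_{\ell jk}$. Since
$\overline{\Delta_{\ell jk}}=\Delta_{-\ell,-j,-k}$, division by them preserves
reality, and all the functions and matrices constructed below are real. Let
\begin{equation}\label{nonres}
\cO_+:=\big\{\om\in\cO:\ |\Delta_{\ell jk}|\ge K^{-1}e^{-\s|\ell|/3}\,W_{jk}^2
\ \text{ whenever }(\ell,j-k)\ne(0,0)\big\}.
\end{equation}
This set is compact, and the case $j=k$ shows that $\om\cdot\ell\neq0$ on it for
$\ell\ne0$. The next lemma completes item 1.

\begin{lemma}\label{divisors}
We have $\PP(\cO\setminus\cO_+)\le K^{-1/2}$, and
\begin{equation}\label{inverse}
|1/\Delta_{\ell jk}|^{\cO_+}\lesssim K^2e^{\s|\ell|}\,W_{jk}^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $(\ell,j,k)$ and write $\Delta:=\Delta_{\ell jk}$, $N:=|j^3-k^3|$ and
$n:=\sum_i|\ell_i|\le|\ell|$. By \eqref{basic} and \eqref{gap},
\begin{equation}\label{expansion}
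\Delta=\ii(\om\cdot\ell-j^3+k^3)+r,\qquad|r|^\cO\le N/6 .
\end{equation}
In particular $\Lip\Delta\le(1+|\ell|)W_{jk}^2$. Since
$\Lip(1/\Delta)\le\sup|\Delta|^{-2}\Lip\Delta$, we get
$|1/\Delta|^{\cO_+}\le(2+|\ell|)K^2e^{2\s|\ell|/3}W_{jk}^{-2}$, which gives
\eqref{inverse}.

Let $\cR\subseteq\cO$ be the set where the inequality in \eqref{nonres} fails for
this triple, and suppose $\cR\ne\emptyset$. Then \eqref{expansion} gives
$\frac56N\le2n+(1+N)/12$. If $N\geq1$ the last term is at most $N/6$, so in all
cases $N\le3n$. It follows that $\ell\ne0$ and $W_{jk}^2\le4n$.

Let $\mathbf e:=(\sign\ell_i)_{i}$, so that $\mathbf e\cdot\ell=n$ and
$|\mathbf e|_\infty=1$. If $\om$ and $\om+t\mathbf e$ both lie in $\cR$, then by
\eqref{expansion}
\[
\tfrac12n|t|\le|\Delta(\om+t\mathbf e)-\Delta(\om)|\le8nK^{-1}e^{-\s|\ell|/3}.
\]
Every point of the cube has the form $\om'+t\mathbf e$, with $\om'$ on a face
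$\{\om_i=1\}$ with $\ell_i>0$ or on a face $\{\om_i=2\}$ with $\ell_i<0$. There are
at most $n$ such faces, and for each of them the map
$(\om',t)\mapsto\om'+t\mathbf e$ preserves measure. By Fubini's theorem,
$\PP(\cR)\le16|\ell|K^{-1}e^{-\s|\ell|/3}$.

For given $\ell$, all the pairs with $j=k$ define the same set $\cR$. For $j\ne k$,
\eqref{gap} and $N\le3n$ force $j^2,k^2\le4|\ell|$. So there are at most $25|\ell|$
distinct nonempty sets, and
\[
\PP(\cO\setminus\cO_+)\le400K^{-1}\sum_\ell|\ell|^2e^{-\s|\ell|/3}
\lesssim K^{-1}\sum_\ell e^{-\s|\ell|/6}
=K^{-1}\prod_{i\ge1}\coth\frac{\s i^\eta}{12}.
\]
By monotonicity, the logarithm of the product is at most
$\s^{-1/\eta}\int_0^\infty\log\coth(t^\eta/12)\,dt$, and the integral is finite.
Hence $\PP(\cO\setminus\cO_+)\le K^{-1/2}$ if $C_*$ is large.
\end{proof}

From now on all norms are taken on $\cO_+$.

\subsection{Correction of the approximate solution}

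Set $y:=D^{-1}M^{-1}f$ and $w:=-My$. Then $Lw=-(MD+E)y=-f-Ey$, so
\[
F(w)=-Ey-\del_x\nabla h^{\rm cub}(w).
\]
By \eqref{inverse}, Lemma \ref{matrices}(ii) and the Cauchy estimate,
\begin{equation}\label{w}
|y|_{s-\s},\ |w|_{s-\s}\lesssim K^{-14},\qquad
|F(w)|_{s-2\s}\lesssim K^{-8}K^{-14}+K^{-28}\lesssim K^{-22}.
\end{equation}
Let $\tilde h$ be the density formed by the terms of degree at least two in $(u,p)$
of $h(w+u,w_x+p)$. Then
\begin{equation}\label{translate}
F(w+u)=F(w)+\del_\om u-\del_x\nabla\tilde h(u),\qquad
|\tilde h-h|_{s-2\s}\lesssim K^{-14}.
\end{equation}
The density $\tilde h$ need not be normal. We denote by
$\tilde a,\tilde c,\tilde d$ its coefficients in \eqref{density}.

\subsection{Normalization of the density}

\paragraph{The transformation rule.}
Let $\beta(\f)$ and $\xi(\f,x)$ be small real functions, to be chosen below, and put
\[
\Phi(\f,x):=\big(\f+\om\beta(\f),\,x+\xi(\f,x)\big),\quad
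\rho:=1+\del_\om\beta,\quad J:=1+\xi_x,\quad Tv:=J\,(v\circ\Phi).
\]
The map $\Phi$ is invertible by Lemma \ref{diffeo}. The chain rule and a change of
variable in the integral give
\begin{equation}\label{chain}
\del_x(v\circ\Phi)=T\del_xv,\qquad
\del_\om Tv=\rho\,T\del_\om v+\del_x\big[(\del_\om\xi)\,(v\circ\Phi)\big],\qquad
\avg{Tv}_x=\avg v_x\circ\Phi .
\end{equation}
Define
\begin{equation}\label{new}
\begin{gathered}
\hat h(u,p):=\frac{\tilde h(Ju,\,J^2p+J_xu)-\frac12J(\del_\om\xi)u^2}{\rho J},\\
h_+:=\hat h\circ\Phi^{-1},\qquad f_+:=\frac{F(w)}{\rho J}\circ\Phi^{-1},
\end{gathered}
\end{equation}
where the composition acts on the coefficients of $\hat h$. Then
$F(w)=\rho\,Tf_+$. By the last identity in \eqref{chain}, $T$ preserves zero
$x$-average and $\avg{f_+}_x=0$.

Since $(Tv)_x=J^2(v_x\circ\Phi)+J_x(v\circ\Phi)$, definition \eqref{new} gives
\[
\tilde h\big(Tv,(Tv)_x\big)=\rho\,T\big[h_+(v,v_x)\big]
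+\tfrac12J(\del_\om\xi)(v\circ\Phi)^2 .
\]
Fix $\f$, average in $x$, and differentiate with respect to $v$ in an arbitrary
smooth direction $\psi$. Using the last identity in \eqref{chain}, we find
\[
\big\langle\nabla\tilde h(Tv)\,T\psi\big\rangle_x
=\big\langle\big[\rho\,(\nabla h_+(v))\circ\Phi
+(\del_\om\xi)(v\circ\Phi)\big]\,T\psi\big\rangle_x .
\]
Hence $\nabla\tilde h(Tv)$ equals the expression in square brackets. Insert this
and \eqref{chain} in \eqref{translate}. The terms containing $\del_\om\xi$ cancel,
and we obtain
\begin{equation}\label{identity}
F(w+Tv)=\rho\,T\big[f_++\del_\om v-\del_x\nabla h_+(v)\big]=\rho\,TF_+(v).
\end{equation}

\paragraph{Choice of $\beta$ and $\xi$.}
Comparing the coefficients of $p^2$ and $u^2$ in \eqref{new}, we get
\begin{equation}\label{coeff}
a_+\circ\Phi=\tilde aJ^3/\rho,\qquad
\rho\,Td_+=\tilde dJ^2-2\tilde cJJ_x-\tilde aJ_x^2+J\del_\om\xi .
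\end{equation}
We first prescribe $J$ and $\rho$:
\[
q:=(\tilde a/\lambda)^{-1/3},\qquad J:=q/\avg q_x,\qquad
m:=\lambda\avg q_x^{-3},\qquad\lambda_+:=\avg m,\qquad\rho:=m/\lambda_+ .
\]
Then $\tilde aJ^3=m=\lambda_+\rho$, $\avg J_x=1$ and $\avg\rho=1$. So we may define
\begin{gather*}
\alpha:=\del_x^{-1}(J-1),\qquad
g:=\big\langle\tilde dJ^2-2\tilde cJJ_x-\tilde aJ_x^2+J\del_\om\alpha\big\rangle_x,
\qquad\nu_+:=\avg g,\\
\beta:=\del_\om^{-1}(\rho-1),\qquad\xi:=\alpha+\del_\om^{-1}(\nu_+\rho-g).
\end{gather*}
Here $\del_\om^{-1}$ acts on functions of $\f$ with zero average. These $\beta$ and
$\xi$ produce the prescribed $\rho$ and $J$. By \eqref{coeff} we have
$a_+=\lambda_+$ and $\rho\avg{Td_+}_x=g+(\nu_+\rho-g)=\nu_+\rho$. Thus
$\avg{d_+}_x=\nu_+$, and $h_+$ is normal.

\paragraph{Estimates.}
By \eqref{translate} and \eqref{basic},
$|\tilde a/\lambda-1|_{s-2\s}\lesssim K^{-14}$. Power series in the Banach algebra
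$\cH_{s-2\s}$ then show that $q,J,\rho$ are well defined, and that
\[
|J^{\pm1}-1|_{s-2\s},\ |\rho^{\pm1}-1|_{s-2\s},\ |\alpha|_{s-2\s}\lesssim K^{-14}.
\]
Since $\avg d_x=\nu$, we get $|g-\nu|_{s-3\s}\lesssim K^{-14}$, and therefore
$|\nu_+\rho-g|_{s-3\s}\lesssim K^{-14}$. Now \eqref{inverse} and \eqref{new} give
\[
|\beta|_{s-4\s},\ |\xi|_{s-4\s}\lesssim K^{-12},\qquad
|\hat h-h|_{s-5\s}\lesssim K^{-12}.
\]
So Lemma \ref{diffeo}(ii) applies: $\Phi^{-1}=\Phi_{\zeta'}$ with
$|\zeta'|_{s-6\s}\lesssim K^{-12}$. Lemma \ref{diffeo}(i) and \eqref{w} yield
\begin{equation}\label{hplus}
|h_+-h|_{s-7\s}\lesssim K^{-12},\qquad|f_+|_{s-7\s}\lesssim K^{-22}.
\end{equation}
Since $|J|_{s_+},|\rho J|_{s_+}\le2$, Lemma \ref{diffeo}(i) also gives the bounds
on $T$ in \eqref{conj}. Together with \eqref{w} and \eqref{identity}, this proves
item 3.

\subsection{Conclusion of the proof}

It remains to correct $M$ and $Z$. Let $R:=M^{-1}E$, so that
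$\|R\|_s^-\le2K^{-8}$. Put $Z':=\diag(R_{jj}(0))$, and define the matrix $\Psi$ by
\[
\Psi_{jj}(0):=0,\qquad\Psi_{jk}(\ell):=-R_{jk}(\ell)/\Delta_{\ell jk}
\quad\text{for }(\ell,j-k)\ne(0,0).
\]
The factor $W_{jk}^{-2}$ in \eqref{inverse} turns the norm $\|\cdot\|^-$ into the
norm $\|\cdot\|^+$. Thus
\begin{equation}\label{homological}
[D,\Psi]+R=Z',\qquad\|\Psi\|^+_{s-\s}\lesssim K^{-6},\qquad\|Z'\|_s^+\le2K^{-8}.
\end{equation}
Set $M_+:=M(\Id+\Psi)$ and $Z_+:=Z+Z'$. This completes the definition of $X_+$.
From $LM=MD+E$ and \eqref{homological} we get
\[
LM_+-M_+(D+Z')=M\big([D,\Psi]+R-Z'\big)+E\Psi-M\Psi Z'=E\Psi-M\Psi Z'.
\]
With $P:=(\lambda_+-\lambda)\del_x^3+(\nu_+-\nu)\del_x$, we have
$L_+=L+P+V_{b_+-b}$ and $D_+=D+Z'+P$. Therefore
\[
E_+=E\Psi-M\Psi Z'+[P,M_+]+V_{b_+-b}\,M_+ .
\]
By \eqref{hplus},
$|\lambda_+-\lambda|^{\cO_+}+|\nu_+-\nu|^{\cO_+}+|b_+-b|_{s_+}\lesssim K^{-12}$.
Parts (i), (iii) and (iv) of Lemma \ref{matrices} now give
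\[
\|E_+\|^-_{s_+}\lesssim K^{-8}K^{-6}+K^{-12}\lesssim K^{-12}.
\]
Moreover $\dist_{s_+}(X_+,X)\lesssim K^{-6}$ and $|f_+|_{s_+}\lesssim K^{-22}$, by
\eqref{hplus} and \eqref{homological}. In view of \eqref{absorb}, these three
bounds imply item 2. \qed

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Technical lemmata}\label{sec:app}

The first lemma is the usual composition estimate; compare \cite{MP}. For a pair
$\zeta=(\beta,\xi)$ of real functions, with $\beta$ independent of $x$, put
$\Phi_\zeta(\f,x):=(\f+\om\beta,x+\xi)$ and $|\zeta|_s:=3|\beta|_s+|\xi|_s$.

\begin{lemma}\label{diffeo}
Let $s\ge0$.
\begin{enumerate}
\item[(i)] If $|\zeta|_s,|\zeta'|_s\le\s$, then
\[
|u\circ\Phi_\zeta|_s\le|u|_{s+\s},\qquad
|u\circ\Phi_\zeta-u\circ\Phi_{\zeta'}|_s\le\s^{-1}|u|_{s+2\s}|\zeta-\zeta'|_s .
\]
\item[(ii)] If $|\zeta|_{s+2\s}\le\s/2$, then $\Phi_\zeta$ is a bijection of
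$\T^\N\times\T$, and $\Phi_\zeta^{-1}=\Phi_{\zeta'}$ with
$|\zeta'|_s\le|\zeta|_{s+2\s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Composition with $\Phi_\zeta$ multiplies $e^{\ii(\ell\cdot\f+jx)}$ by $e^A$,
where $A:=\ii(\om\cdot\ell)\beta+\ii j\xi$. With $n:=|\ell|+|j|$ we have
$|A|_s\le n|\zeta|_s$. Hence $|e^A|_s\le e^{\s n}$. If $A'$ corresponds to
$\zeta'$, then
$|e^A-e^{A'}|_s\le ne^{\s n}|\zeta-\zeta'|_s\le\s^{-1}e^{2\s n}|\zeta-\zeta'|_s$.
Sum over $(\ell,j)$.

(ii) By (i), the map $\zeta'\mapsto-\zeta\circ\Phi_{\zeta'}$ is a contraction of
the ball $|\zeta'|_s\le\s$. Its fixed point satisfies the stated bound, and
$\Phi_\zeta\circ\Phi_{\zeta'}$ is the identity. It remains to see that
$\Phi_{\zeta'}$ is onto. Given $(\vartheta,y)$, the intermediate value theorem
provides $t\in\R$ with $t+\beta'(\vartheta+\om t)=0$. For $\f:=\vartheta+\om t$ it
also provides $x$ with $x+\xi'(\f,x)=y$. Then $\Phi_{\zeta'}(\f,x)=(\vartheta,y)$.
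\end{proof}

The second lemma serves only to allow every $\bar\gamma\in(0,1)$ in Theorem
\ref{main}, rather than only small $\bar\gamma$.

\begin{lemma}\label{positive}
The set $\mathtt D_1$ defined by \eqref{dioph} has positive measure.
\end{lemma}

\begin{proof}
For $n\ge2$ let
$\Theta_n:=\sum_{\ell'\in\Z^{n-1}}\theta(\ell')=\prod_{i<n}\sum_{k\in\Z}(1+i^2k^2)^{-1}$.
The first factor is $\pi\coth\pi<3.2$. For $i\ge2$, the $i$-th factor is at most
$1+\pi^2/(3i^2)\le(1+1/i)^2$. So $\Theta_n$ is bounded, and $\Theta_n\le0.8\,n^2$.

Up to sign, every $\ell\ne0$ has the form $(\ell',k,0,\dots)$ with
$\ell'\in\Z^{n-1}$ and $k\ge1$. Fix $n$ and $\om'=(\om_1,\dots,\om_{n-1})$. If
$\om'\cdot\ell'\ge0$, and in particular if $n=1$, then
$\om\cdot\ell\ge1>\theta(\ell)$. Otherwise the condition
$|\om\cdot\ell|>\theta(\ell)$ excludes an interval of values of $\om_n$ of length
at most $2\theta(\ell')/(k^3n^2)$. This second case occurs for at most one of
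$\pm\ell'$, and $\sum_{k\ge1}k^{-3}<1.21$. So the excluded values of $\om_n$ have
measure at most $q_n:=1.21\,\Theta_n/n^2$. Since $q_n<1$ and $\sum q_n<\infty$,
Fubini's theorem gives $\PP(\mathtt D_1)\ge\prod_{n\ge2}(1-q_n)>0$.
\end{proof}

\end{document}
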